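\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\ind}{\operatorname{Ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoreme}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{questione}{Question}

\title[Approximate representability on $\CO_2$]{Approximate representability of finite group actions on $\CO_2$}
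\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55, 46L35, 19K35}

\begin{document}

\begin{abstract}
We show that a finite group admits an outer action on the Cuntz algebra $\CO_2$ that is not approximately representable, unless the group is trivial, has prime order, or is non-abelian of order $pq$ for two primes $p$ and $q$. For these exceptional groups, we prove that every outer action on $\CO_2$ in the equivariant bootstrap class is approximately representable. We also determine, without any bootstrap assumption, the finite abelian groups for which all strongly approximately inner outer actions on $\CO_2$ are approximately representable: they are precisely the groups of prime power order. Lastly, we show that removing the bootstrap assumption for groups of prime order is equivalent to a detection problem in equivariant $KK$-theory, which we leave open.
\end{abstract}

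\maketitle

\setcounter{section}{-1}

\section{Introduction}
\noindent
In his work on the Rokhlin property \cite{Izumi, Izumi2}, Izumi introduced approximately representable actions of finite groups. These are the actions that become inner, in an equivariant manner, inside the sequence algebra. For abelian groups they are exactly the actions whose duals have the Rokhlin property, and this duality reduces their classification to that of their crossed products together with the dual actions.

The Cuntz algebra $\CO_2$ is a natural test case. All of its automorphisms are approximately inner, and its $K$-theory vanishes, so the most obvious obstructions are absent. Nevertheless, it carries many different outer actions of cyclic groups, see \cite[Section 4]{Izumi} and \cite[Section 4]{BS}. Both Izumi's classification of such actions and the work of Barlak and Li on invariant Cartan subalgebras \cite{BL, BL2} require approximate representability, or the formally weaker condition of strong approximate innerness. One is thus led to ask:

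\begin{questione}
Let $G$ be a finite group.
\begin{enumerate}
\item Is every outer action of $G$ on $\CO_2$ approximately representable?
\item If $G$ is abelian, is this at least true for every outer action that is strongly approximately inner?
\end{enumerate}
\end{questione}

The first question goes back to the case $G=\IZ_2$ in \cite{Izumi}. Izumi answered the second one affirmatively for cyclic groups of prime power order, see \cite[Section 4]{Izumi}. Results for particular families of actions on Cuntz algebras were obtained by Goldstein--Izumi \cite{GI} and Barlak--Szab\'o \cite{BS3}. More recently, Gabe and Szab\'o \cite{GS} have classified outer actions of finite groups on Kirchberg algebras by equivariant $KK$-theory. Within the equivariant bootstrap class $\FB^G$, this invariant has been analysed by Meyer \cite{Meyer} for groups of prime order, and by Meyer--Nadareishvili \cite{MN, MN2} for more general groups.

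Our first result shows that the answer to (1) depends on the group, and is usually negative.

\begin{theoreme}[\ref{main one}]
For a finite group $G$, the following are equivalent:
\begin{enumerate}
\item Every outer action of $G$ on $\CO_2$ that belongs to $\FB^G$ is approximately representable.
\item Every subgroup of prime order in $G$ is its own centralizer.
\item $G$ is trivial, has prime order, or is non-abelian of order $pq$ for two primes $p$ and $q$.
\end{enumerate}
\end{theoreme}

In particular, there are counterexamples for every abelian group of composite order, starting with $\IZ_4$ and $\IZ_2\times\IZ_2$. On the other hand, the symmetric group $S_3$ has no counterexample in the bootstrap class. The second question can be answered completely.

\begin{theoreme}[\ref{main two}]
Let $G$ be a non-trivial finite abelian group. All strongly approximately inner outer actions of $G$ on $\CO_2$ are approximately representable if and only if the order of $G$ is a prime power.
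\end{theoreme}

Let us be clear about what is not proved here. For the non-trivial groups in item (3) of the first theorem, we do not know whether the bootstrap assumption can be dropped. In particular, the first question remains open for actions of $\IZ_2$ outside $\FB^{\IZ_2}$, if such actions exist. In \ref{remaining}, we identify the statement about equivariant $KK$-theory that is needed for groups of prime order.

The positive results rest on one canonical element. The crossed product $A\rtimes G$ is an $A$-$A$-correspondence on which $G$ acts by conjugation, and so it defines a class $N_\alpha\in KK^G(A,A)$. We show that an outer action on a unital Kirchberg algebra is approximately representable whenever $N_\alpha$ is invertible, and we compute this class on subgroups of prime order. The analytic input is the existence and uniqueness theorem of \cite{GS}. The description of approximate representability as a splitting property comes from \cite{BS2}, and a related $KK$-theoretic approach to the continuous Rokhlin property is due to Arano and Kubota \cite{AK2}. The counterexamples are built from actions of groups of prime order constructed in \cite{BS}.

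The paper is organized as follows. In the first section, we fix notation and state the results that we quote. In the second section, we introduce the class $N_\alpha$ and prove the criterion just mentioned. In the third section, we obtain the positive results. In the fourth section, we construct the counterexamples, deduce the two main theorems and discuss the remaining case.


\section{Preliminaries}

\begin{nota}
We use the following conventions.
\begin{itemize}
\item $G$ is a finite group, and $\IZ_n=\IZ/n\IZ$.
\item An action $\alpha: G\curvearrowright A$ is outer if $\alpha_g$ is not inner for any $g\neq 1$.
\item For unital $A$, the canonical unitaries in $A\rtimes_\alpha G$ are denoted by $u_g$.
\item $A_\infty=\ell^\infty(\IN,A)/c_0(\IN,A)$ carries the induced action $\alpha_\infty$ and contains $A$ as the constant sequences.
\item Kasparov products are written as compositions. A separable $G$-\cstar-algebra is $KK^G$-contractible if it is a zero object in $KK^G$.
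\end{itemize}
\end{nota}

\begin{defi}[see {\cite[Section 3]{Izumi}}]
Let $\alpha: G\curvearrowright A$ be an action on a separable, unital \cstar-algebra.
\begin{enumerate}
\item $\alpha$ is approximately representable if there is a unitary representation $w$ of $G$ in $A_\infty$ such that
\[
w_gaw_g^*=\alpha_g(a)\quad\text{and}\quad \alpha_{\infty,h}(w_g)=w_{hgh^{-1}}
\]
for all $a\in A$ and $g,h\in G$.
\item If $G$ is abelian, then $\alpha$ is strongly approximately inner if for every $g\in G$ there is a unitary $v_g\in (A^\alpha)_\infty$ with $v_gav_g^*=\alpha_g(a)$ for all $a\in A$.
\end{enumerate}
\end{defi}

By averaging and polar decomposition, a unitary in $A_\infty$ that is fixed by a subgroup of $G$ can be represented by a sequence of unitaries fixed by that subgroup. In particular, (1) implies (2) for abelian groups.

\begin{theorem}[see {\cite[3.5, 3.8]{Izumi}} and {\cite[Section 3]{Izumi2}}] \label{izumi}
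Let $A$ be a separable, unital \cstar-algebra.
\begin{enumerate}
\item An action of a finite abelian group on $A$ is approximately representable if and only if its dual action has the Rokhlin property.
\item If $A$ is simple and $G\curvearrowright A$ has the Rokhlin property, then $K_0(A)$ is a cohomologically trivial $G$-module.
\item Two Rokhlin actions of $G$ on $A$ are conjugate if they are pointwise approximately unitarily equivalent. In particular, any two Rokhlin actions of $G$ on $\CO_2$ are conjugate.
\end{enumerate}
\end{theorem}

We need the existence and uniqueness theorem of Gabe and Szab\'o only in the following form. Note that for actions of discrete groups on Kirchberg algebras, outerness is equivalent to the isometric shift-absorption that is assumed in \cite{GS}.

\begin{theorem}[see {\cite[Section 5]{GS}}] \label{gs}
Let $\alpha: G\curvearrowright A$ be an outer action on a unital Kirchberg algebra, and let $\beta: G\curvearrowright B$ be an action on a separable, unital, nuclear \cstar-algebra.
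\begin{enumerate}
\item Every $x\in KK^G(B,A)$ that maps $[1_B]\in K_0^G(B)$ to $[1_A]\in K_0^G(A)$ is the class of a unital equivariant embedding $B\to A$.
\item If two unital equivariant embeddings $B\to A$ have the same class in $KK^G(B,A)$, then they are approximately unitarily equivalent via unitaries in $A^\alpha$.
\end{enumerate}
\end{theorem}

\begin{theorem}[see {\cite[Section 2]{Meyer}}] \label{model}
Every action of $G$ on a separable, nuclear \cstar-algebra is $KK^G$-equivalent to an outer action on a unital Kirchberg algebra. If the given algebra is $KK$-contractible, then this Kirchberg algebra is isomorphic to $\CO_2$.
\end{theorem}

The result in \cite{Meyer} provides a stable Kirchberg algebra. Its fixed point algebra is again a Kirchberg algebra, so one may cut down by a non-zero invariant projection. This affects neither outerness nor the $KK^G$-equivalence class. The last assertion of \ref{model} is part of the Kirchberg--Phillips theorem, see \cite{Phillips}.

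\begin{rem} \label{bootstrap}
The equivariant bootstrap class $\FB^G$ consists of the separable $G$-\cstar-algebras that are $KK^G$-equivalent to an action on a separable type I algebra. It is a localizing subcategory of the triangulated category $KK^G$, see \cite{DEM, MNest}. It is closed under minimal tensor products and under countable inductive limits of nuclear algebras. Moreover, these classes are preserved by induction and by pulling back along group homomorphisms.

By \cite[Section 3]{MN}, which builds on \cite{AK}, the class $\FB^G$ is generated by the algebras $\CC(G/C)$ for cyclic subgroups $C\subset G$. We have $KK^G_*(\CC(G/C),A)\cong K_*(A\rtimes C)$. Hence a morphism between objects of $\FB^G$ is invertible as soon as it induces isomorphisms on $K_*(-\rtimes C)$ for all cyclic subgroups $C$.
\end{rem}

\begin{rem} \label{basic}
We record two elementary facts.
\begin{enumerate}
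\item Suppose that $h\in G$ centralizes a subgroup $C$. Then $\alpha_h$ is a $C$-equivariant automorphism, and it has a class $[\alpha_h]\in KK^C(A,A)$. For every $x\in KK^G((A,\alpha),(B,\beta))$, we have
\[
x\circ[\alpha_h]=[\beta_h]\circ x\quad\text{in}~KK^C(A,B).
\]
Indeed, represent $x$ by a cycle with invariant operator. Then the action of $h$ on the underlying module is an isomorphism between the cycles representing the two sides. If $h\in C$, then $\alpha_h\rtimes C=\ad(u_h)$ is inner.
\item If $A$ is $KK$-contractible, then $\CC(G)\otimes A$ is $KK^G$-contractible for the diagonal action, because it is induced from the trivial subgroup.
\end{enumerate}
\end{rem}

\begin{theorem}[see {\cite[4.14]{BS}} and its proof; compare {\cite[6.4]{Izumi2}}] \label{prime model}
For every prime $q$, there is an approximately representable action $\gamma^{(q)}: \IZ_q\curvearrowright\CO_2$ with
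\[
K_0(\CO_2\rtimes_{\gamma^{(q)}}\IZ_q)\cong\IZ[1/q]^{q-1}.
\]
It is an inductive limit of actions on UCT Kirchberg algebras that are implemented by unitary representations. In particular, it belongs to $\FB^{\IZ_q}$.
\end{theorem}


\section{A criterion for approximate representability}
\noindent
In this section, we turn splittings in $KK^G$ into splittings with values in the sequence algebra.

\begin{lemma} \label{split}
Let $\alpha: G\curvearrowright A$ be an outer action on a unital Kirchberg algebra. Let $\beta: G\curvearrowright B$ be an action on a separable, unital, nuclear \cstar-algebra, and let $\iota: A\to B$ be a unital equivariant $*$-homomorphism. If $[\iota]\in KK^G(A,B)$ has a left inverse, then there is a unital equivariant $*$-homomorphism $\psi: B\to A_\infty$ with $\psi(\iota(a))=a$ for all $a\in A$.
\end{lemma}
\begin{proof}
Let $x\circ[\iota]=1$. Since $\iota$ is unital, $x$ maps $[1_B]$ to $[1_A]$. By \ref{gs}(1), it is the class of a unital equivariant embedding $\varphi: B\to A$. The embeddings $\varphi\circ\iota$ and $\id_A$ have the same class. By \ref{gs}(2), there are unitaries $z_n\in A^\alpha$ with $z_n\varphi(\iota(a))z_n^*\to a$ for all $a\in A$. Let $\psi(b)$ be the class of the sequence $(z_n\varphi(b)z_n^*)_n$.
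\end{proof}

\begin{defi}
Let $\alpha: G\curvearrowright A$ be an action on a separable, unital \cstar-algebra. Equip $A\rtimes_\alpha G$ with the action $g\mapsto\ad(u_g)$, so that the inclusion $\iota: A\to A\rtimes_\alpha G$ is equivariant. Let
\[
X=A\rtimes_\alpha G=\bigoplus_{g\in G}u_gA
\]
be the right Hilbert $A$-module associated with the canonical conditional expectation. It is free of rank $|G|$, and $G$ acts on it by conjugation. Left multiplication makes $X$ a Kasparov cycle with zero operator, defining a class $\varepsilon\in KK^G(A\rtimes_\alpha G,A)$. We set
\[
N_\alpha=\varepsilon\circ[\iota]\in KK^G(A,A).
\]
\end{defi}

\begin{theorem} \label{criterion}
Let $\alpha: G\curvearrowright A$ be an outer action on a unital Kirchberg algebra. If $N_\alpha$ is invertible, then $\alpha$ is approximately representable.
\end{theorem}
\begin{proof}
The class $N_\alpha^{-1}\circ\varepsilon$ is a left inverse of $[\iota]$. By \ref{split}, there is a unital equivariant $*$-homomorphism $\psi: A\rtimes_\alpha G\to A_\infty$ that restricts to the canonical inclusion on $A$. Then $w_g=\psi(u_g)$ is a unitary representation with
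\[
w_gaw_g^*=\psi(u_gau_g^*)=\alpha_g(a)
\quad\text{and}\quad
\alpha_{\infty,h}(w_g)=\psi(u_hu_gu_h^*)=w_{hgh^{-1}}.
\qedhere
\]
\end{proof}

\begin{lemma} \label{compute}
Let $\alpha: G\curvearrowright A$ be an action on a separable, unital \cstar-algebra.
\begin{enumerate}
\item If $G$ is abelian, then $N_\alpha=\sum_{g\in G}[\alpha_g]$.
\item Suppose that $A$ is $KK$-contractible, and let $C\subset G$ be a subgroup of prime order with centralizer $Z_G(C)$. Then
\[
N_\alpha=\sum_{h\in Z_G(C)}[\alpha_h]\quad\text{in}~KK^C(A,A).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H\subset G$ be any subgroup. As an $H$-equivariant $A$-$A$-correspondence, $X$ is the direct sum of the correspondences
\[
X_\Omega=\bigoplus_{g\in\Omega}u_gA,
\]
where $\Omega$ runs through the orbits of the conjugation action of $H$ on $G$.

If $\Omega=\{h\}$, then $u_h$ is fixed by $H$ and $au_h=u_h\alpha_{h^{-1}}(a)$. Thus $X_\Omega$ represents $[\alpha_{h^{-1}}]$. Taking $H=G$, we obtain (1).

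Now take $H=C$. Every orbit $\Omega$ with more than one element is free. Let $\CC(\Omega)$ act on $X_\Omega$ through the projections onto the summands $u_gA$. This action is equivariant and commutes with the left action of $A$. Hence the class of $X_\Omega$ factors through $\CC(\Omega)\otimes A$, which is $KK^C$-contractible by \ref{basic}(2). So only the orbits with one element contribute, which proves (2).
\end{proof}


\section{Automatic approximate representability on $\CO_2$}
\noindent
The next lemma is in the spirit of the Atiyah--Segal completion theorem, compare \cite{AK}. For cyclic groups, the corresponding divisibility of the $K$-groups of the crossed product was observed in \cite[Section 4]{Izumi}.

\begin{lemma} \label{divisible}
Let $p$ be a prime and $G$ a finite abelian $p$-group. Let $A$ be a separable $G$-\cstar-algebra that is $KK$-contractible. Then $p$ is invertible in the ring $KK^G(A,A)$.
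\end{lemma}
\begin{proof}
Let $M$ be the mapping cone of the unital inclusion $\IC\to M_p$, with the trivial action. We have to show that $A\otimes M$ is $KK^G$-contractible. Note that $KK(M,M)\cong\IZ_p$ by the UCT.

Choose characters $\chi_1,\dots,\chi_r$ that separate the points of $G$. For $0\leq k\leq r$, let $G$ act on $\IT^k$ by translation via $(\chi_1,\dots,\chi_k)$, and set
\[
A_k=A\otimes M\otimes\CC(\IT^k).
\]
We prove by downward induction that every $A_k$ is $KK^G$-contractible.

The action on $\IT^r$ is free. An equivariant triangulation therefore gives a finite filtration of $A_r$ by invariant ideals, whose subquotients have the form $A\otimes M\otimes\CC_0(\IR^j\times G)$. The corresponding extensions have equivariant completely positive sections. So $A_r$ is $KK^G$-contractible by \ref{basic}(2).

Suppose that $A_k$ is $KK^G$-contractible for some $k\geq 1$. Let $G$ act on the open unit disc $D$ via $\chi_k$, and tensor the extension
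\[
0\longrightarrow\CC_0(D)\longrightarrow\CC(\overline{D})\longrightarrow\CC(\IT)\longrightarrow 0
\]
with $A_{k-1}$. By equivariant Bott periodicity, the first map corresponds to $1-\chi_k$ in the representation ring $R(G)$, up to a unit. It follows that $1-\chi_k$ acts invertibly on $A_{k-1}$. On the other hand, $|G|$ is a power of $p$, so
\[
(1-\chi_k)^{|G|}\equiv 1-\chi_k^{|G|}=0\pmod{pR(G)}.
\]
Multiplication by $p$ is zero on $M$, hence also on $A_{k-1}$. Thus $1-\chi_k$ is both invertible and nilpotent in $KK^G(A_{k-1},A_{k-1})$, and this ring is zero.
\end{proof}

\begin{theorem} \label{positive}
Let $G$ be a finite group in which every subgroup of prime order is its own centralizer. Then every outer action $\alpha: G\curvearrowright\CO_2$ in $\FB^G$ is approximately representable.
\end{theorem}
\begin{proof}
By \ref{criterion} and \ref{bootstrap}, it suffices to show that $N_\alpha$ acts invertibly on $K_*(\CO_2\rtimes_\alpha C)$ for every cyclic subgroup $C$. If $C$ is trivial, then this group vanishes.

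Otherwise $C$ centralizes each of its subgroups of prime order, so $C$ itself has prime order $p$, and $Z_G(C)=C$. By \ref{compute}(2), we have $N_\alpha=\sum_{h\in C}[\alpha_h]$ in $KK^C(\CO_2,\CO_2)$. Each summand acts as the identity on $K_*(\CO_2\rtimes_\alpha C)$ by \ref{basic}(1). So $N_\alpha$ acts as multiplication by $p$. This is invertible by \ref{divisible}, applied to $C$.
\end{proof}

The following result needs no bootstrap assumption. The formula for $w_g$ in its proof is the familiar stabilization trick for cocycle actions, see \cite{PR}.

\begin{theorem} \label{p-groups}
Let $G$ be a finite abelian $p$-group and $\alpha: G\curvearrowright\CO_2$ an outer action. If $\alpha$ is strongly approximately inner, then it is approximately representable.
\end{theorem}
\begin{proof}
Write $A=\CO_2$. Choose unitaries $v_g\in(A^\alpha)_\infty$ that implement $\alpha_g$ on $A$.

Give $M_{|G|}$ the trivial action. Under Morita equivalence, the first factor embedding $A\to A\otimes M_{|G|}$ corresponds to $|G|\in KK^G(A,A)$, which is invertible by \ref{divisible}. By \ref{split}, we obtain a unital copy of $M_{|G|}$ in $(A^\alpha)_\infty\cap A'$. Passing to a sufficiently fast subsequence of representatives, we find a unital system of matrix units $\{e_{g,h}\}_{g,h\in G}$ in $(A^\alpha)_\infty$ that commutes with $A$ and with all the $v_g$. Set
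\[
w_g=\sum_{h\in G}e_{gh,h}\,v_{gh}v_h^*\in(A^\alpha)_\infty.
\]
These are unitaries, and for $g,k\in G$ and $a\in A$ we have
\[
w_gw_k=\sum_{h\in G}e_{gkh,h}\,v_{gkh}v_{kh}^*v_{kh}v_h^*=w_{gk}
\]
and
\[
w_gaw_g^*=\sum_{h\in G}e_{gh,gh}\,\alpha_{gh}(\alpha_h^{-1}(a))=\alpha_g(a).
\]
As $G$ is abelian and the $w_g$ are invariant, this finishes the proof.
\end{proof}

\begin{lemma} \label{necessary}
Let $\alpha: G\curvearrowright A$ be an approximately representable action on a separable, unital \cstar-algebra. If $h\in G$ centralizes a subgroup $C$, then $\alpha_h$ acts trivially on $K_*(A\rtimes_\alpha C)$.
\end{lemma}
\begin{proof}
The unitary $w_h$ is fixed by $C$, so it is represented by $C$-invariant unitaries $z_n\in A$. They commute with $u_c$ for all $c\in C$. Hence $\ad(z_n)$ converges pointwise to $\alpha_h\rtimes C$ on $A\rtimes_\alpha C$.
\end{proof}

\begin{cor}
Let $G$ be a finite abelian $p$-group. An outer action $\alpha: G\curvearrowright\CO_2$ in $\FB^G$ is approximately representable if and only if $G$ acts trivially on $K_*(\CO_2\rtimes_\alpha C)$ for every cyclic subgroup $C\subset G$.
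\end{cor}
\begin{proof}
The condition is necessary by \ref{necessary}. If it holds, then $N_\alpha$ acts on these groups as multiplication by $|G|$, by \ref{compute}(1). So $N_\alpha$ is invertible by \ref{divisible} and \ref{bootstrap}, and \ref{criterion} applies.
\end{proof}


\section{Counterexamples and applications}
\noindent
We first show that the assumption on the group in \ref{positive} is optimal.

\begin{example} \label{first example}
Suppose that $G$ has a subgroup $C$ of prime order $q$ and an element $h\in Z_G(C)\setminus C$. Then there is an outer action $\alpha: G\curvearrowright\CO_2$ in $\FB^G$ that is not approximately representable. If $G$ is abelian, then $\alpha$ is not even strongly approximately inner.
\end{example}
\begin{proof}
Identify $C$ with $\IZ_q$, take $\gamma^{(q)}$ from \ref{prime model}, and consider the induced system
\[
(E,\eta)=\ind_C^G(\CO_2,\gamma^{(q)}).
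\]
It belongs to $\FB^G$. The algebra $E$ is a direct sum of copies $E_{gC}$ of $\CO_2$, indexed by $G/C$, so it is nuclear and $KK$-contractible. By \ref{model}, $\eta$ is $KK^G$-equivalent to an outer action $\alpha$ on $\CO_2$.

The summands $E_C$ and $E_{hC}$ are distinct, both are $C$-invariant, and $\eta_h$ maps the first onto the second. Moreover,
\[
K_0(E_C\rtimes C)\cong\IZ[1/q]^{q-1}\neq 0.
\]
Thus $\eta_h$ acts non-trivially on $K_0(E\rtimes_\eta C)$. By \ref{basic}(1), $\alpha_h$ acts non-trivially on $K_0(\CO_2\rtimes_\alpha C)$. So $\alpha$ is not approximately representable by \ref{necessary}. The proof of \ref{necessary} only uses that $\alpha_h$ is approximated by $C$-invariant unitaries, which gives the last assertion.
\end{proof}

The next example combines two primes. One of them makes the algebra $KK$-contractible, while the obstruction appears at the other one.

\begin{example} \label{second example}
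Let $G$ be a finite abelian group whose order has two distinct prime divisors $p$ and $q$. Then there is an outer action $\alpha: G\curvearrowright\CO_2$ in $\FB^G$ that is strongly approximately inner, but not approximately representable.
\end{example}
\begin{proof}
Write $G=P\times Q$, where $P$ is the Sylow $p$-subgroup, and choose a surjection $\pi: Q\to\IZ_q$. Embed $P$ into a torus $T$. Let $G$ act on $\CC(T)$, with $P$ acting by translation and $Q$ acting trivially. By \ref{model}, this action is $KK^G$-equivalent to an outer action $\delta$ on a unital Kirchberg algebra $B$. Define
\[
\alpha: G\curvearrowright B\otimes\CO_2\cong\CO_2,\qquad
\alpha_{(s,t)}=\delta_{(s,t)}\otimes\gamma^{(q)}_{\pi(t)}.
\]
This action belongs to $\FB^G$ by \ref{bootstrap}.

We check that $\alpha$ is outer. If a unitary $z$ implements $\alpha_g$, then a suitable slice $y=(\id\otimes\omega)(z)$, with $\omega\in\CO_2^*$, is non-zero and satisfies $yb=\delta_g(b)y$ for all $b\in B$. Then $y^*y$ and $yy^*$ are central, so $y$ is a multiple of a unitary. Thus $\delta_g$ is inner and $g=1$.

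Every translation of $T$ is homotopic to the identity through translations, all of which commute with $G$. By \ref{basic}(1), we get $[\delta_g]=1$ in $KK^G(B,B)$ for all $g\in G$. So $\delta$ is strongly approximately inner by \ref{gs}(2). The same holds for $\gamma^{(q)}$. Taking tensor products of the approximating unitaries, we see that $\alpha$ is strongly approximately inner.

A $KK^G$-equivalence induces an $R(G)$-linear isomorphism on equivariant $K$-theory. Hence, as modules over $\widehat{G}=\widehat{P}\times\widehat{Q}$,
\[
L:=K_0\bigl((B\otimes\CO_2)\rtimes_\alpha G\bigr)\cong
K_0\bigl((\CC(T)\rtimes P)\otimes(\CO_2\rtimes Q)\bigr).
\]
Every character of $P$ extends to a character of $T$. Viewed as a unitary in $\CC(T)$, this extension or its adjoint implements the corresponding dual automorphism of $\CC(T)\rtimes P$. Therefore $\widehat{P}$ acts trivially on $L$.

The algebra $\CC(T)\rtimes P$ is Morita equivalent to $\CC(T/P)$, which has $\IC$ as a retract. The central projection $|\ker\pi|^{-1}\sum_{t\in\ker\pi}u_t$ cuts out a direct summand of $\CO_2\rtimes Q$ isomorphic to $\CO_2\rtimes_{\gamma^{(q)}}\IZ_q$. Consequently $L$ has $\IZ[1/q]^{q-1}$ as a direct summand, and so it is not $p$-divisible. For the Tate cohomology we obtain
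\[
\widehat{H}^0(\widehat{P},L)=L/|P|L\neq 0.
\]
The crossed product by $\alpha$ is simple, since $\alpha$ is outer. By \ref{izumi}(2), the dual action does not have the Rokhlin property. By \ref{izumi}(1), $\alpha$ is not approximately representable.
\end{proof}

We can now deduce the results from the introduction.

\begin{theorem} \label{main one}
For a finite group $G$, the following are equivalent:
\begin{enumerate}
\item Every outer action of $G$ on $\CO_2$ that belongs to $\FB^G$ is approximately representable.
\item Every subgroup of prime order in $G$ is its own centralizer.
\item $G$ is trivial, has prime order, or is non-abelian of order $pq$ for two primes $p$ and $q$.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (1) and (2) follows from \ref{positive} and \ref{first example}.

$(2)\implies(3)$: Every non-trivial Sylow subgroup has a central subgroup of prime order, and is therefore equal to it. So $|G|$ is squarefree. By H\"older's theorem on such groups, $G$ is a semidirect product of two cyclic groups. Each of them is trivial or has prime order, by (2). If both are non-trivial, then (2) shows that $G$ is not abelian.

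$(3)\implies(2)$: Only the non-abelian case needs an argument. A subgroup of prime order is then maximal, so its centralizer is either itself or $G$. The latter is impossible, because a group with a cyclic quotient by a central subgroup is abelian.
\end{proof}

\begin{theorem} \label{main two}
Let $G$ be a non-trivial finite abelian group. All strongly approximately inner outer actions of $G$ on $\CO_2$ are approximately representable if and only if the order of $G$ is a prime power.
\end{theorem}
\begin{proof}
Combine \ref{p-groups} and \ref{second example}.
\end{proof}

At last, we turn to actions of groups of prime order that are not assumed to be in the bootstrap class. We do not know whether the following equivalent statements are true.

\begin{prop} \label{remaining}
Let $p$ be a prime and $G=\IZ_p$. The following are equivalent:
\begin{enumerate}
\item Every outer action of $G$ on $\CO_2$ is approximately representable.
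\item If $A$ is a separable, nuclear $G$-\cstar-algebra such that $A$ and $A\rtimes G$ are $KK$-contractible, then $A$ is $KK^G$-contractible.
\end{enumerate}
\end{prop}
\begin{proof}
$(2)\implies(1)$: Let $\alpha$ be an outer action on $\CO_2$. By \ref{compute}(1), the class $N_\alpha$ is represented by the equivariant $*$-homomorphism
\[
\CO_2\longrightarrow\CO_2\otimes M_p,\qquad
a\longmapsto\sum_{g\in G}\alpha_g(a)\otimes e_{g,g},
\]
where $M_p$ carries the trivial action. Its mapping cone $A$ is separable, nuclear and $KK$-contractible. By \ref{basic}(1), the descent of $N_\alpha$ is multiplication by $p$, which is invertible by \ref{divisible}. So $A\rtimes G$ is $KK$-contractible as well. By (2), $A$ is $KK^G$-contractible. This means that $N_\alpha$ is invertible, and \ref{criterion} applies.

$(1)\implies(2)$: By \ref{model}, we may assume that $A=\CO_2$ with an outer action $\alpha$. The crossed product is a unital, $KK$-contractible Kirchberg algebra, and hence isomorphic to $\CO_2$. By (1) and \ref{izumi}(1), the dual action $\hat{\alpha}$ has the Rokhlin property. By \ref{izumi}(3), it is conjugate to $\hat{\alpha}\otimes\id_{\CO_2}$. Takai duality now shows that $\alpha$ is equivariantly Morita equivalent to $\alpha\otimes\id_{\CO_2}$, which is $KK^G$-contractible.
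\end{proof}


\end{document}
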